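\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FB}{\dot{FB}}
\newcommand{\Cj}{\mathcal{C}_j}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\centerline{\Large On sharp well-posedness and uniqueness for the stationary}
\smallskip
\centerline{\Large Navier-Stokes equations with the Coriolis force}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} The stationary Navier-Stokes equations with the Coriolis force are studied in $\R^3$ for forces in the Fourier-Besov spaces $\FB^s_{p,q}$. Konieczny and Yoneda treated the case $s=-3/p$, $p=q>3$. We prove well-posedness for $\max(-3/p,-2)\le s\le 2-5/p$, with $q\le2$ if $s=-2$, and ill-posedness for all other indices with $s>-1-2/p$. In a large part of this range the solution is unique with no restriction on its size. In particular, a force $F\in\dot H^{-1}$ has exactly one solution with finite Dirichlet integral when the Coriolis parameter satisfies $|\Omega|>C\|F\|_{\dot H^{-1}}^4$, and the Liouville theorem holds for every $\Omega\ne0$.

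\section{Introduction}

This paper concerns steady flows of a viscous incompressible fluid which rotates about the axis $e_3=(0,0,1)$:
\begin{equation}\label{NSC}
-\Delta u+\Omega e_3\times u+(u\cdot\nabla)u+\nabla\pi=F,\qquad \dv u=0\qquad\text{in }\R^3 .
\end{equation}
The velocity $u$ and the pressure $\pi$ are unknown. The force $F$ and the Coriolis parameter $\Omega\in\R$ are given.

A rotating fluid resists motions that vary along the axis. A local disturbance spreads into a Taylor column, and a viscous column of width $\ell$ has height of order $|\Omega|\ell^3$ (see \cite{MS}). Its volume is $|\Omega|\ell^5$, so at large scales (\ref{NSC}) behaves like a system in dimension five. Our results rest on this observation.

We recall the earlier work. Konieczny and Yoneda \cite{KY} solved (\ref{NSC}) in $\FB^{2-3/p}_{p,p}$, $3<p\le\infty$, for forces which are small in a norm depending on $\Omega$. For $3<p<\infty$ they deduced that every $F\in\FB^{-3/p}_{p,p}$ is allowed if $|\Omega|$ is large. Aurazo-Alvarez \cite{AA} treated fractional dissipation and, for small forces, all $q$. For the Laplacian his condition is again $p>3$. In both papers the spaces are scale invariant and uniqueness holds in a small ball. Large time-periodic forces were treated by dispersive estimates in \cite{IT,KLT}.

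For $\Omega=0$ the well-posedness in critical Besov spaces was studied by Kaneko, Kozono and Shimizu \cite{KKS}, Tsurumi \cite{Ts} and Li, Yu and Zhu \cite{LYZ}, and Fujii \cite{Fu} found the sharp range for uniqueness. For $\Omega=0$ it is, to our knowledge, still open whether $F=0$ has a nonzero solution in $\dot H^1$ (the Liouville problem, see \cite{Ga,CY}).

Our main result enlarges the segment $s=-3/p$, $p>3$ of \cite{KY,AA} to a quadrilateral in the $(1/p,s)$ plane, none of whose sides can be moved. We also remove the smallness condition from the uniqueness statement. This covers all solutions in $\dot H^1$, so with rotation the Liouville problem has a positive answer.

Several tools are borrowed. The existence proof is a paraproduct estimate on the Fourier side, as in \cite{KY}. The gain of integrability through Lizorkin's theorem is modelled on the theory of the Oseen system \cite{Ga}. The splitting of a solution into a small part and a regular part is familiar from uniqueness proofs such as \cite{Na}. The counterexamples use the lacunary sums of \cite{Yo,Ts} and flows varying slowly in one direction, as in \cite{CG}.

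\subsection{Preliminaries}

We write $x=(x_h,x_3)$ and $\dv(u\otimes v)=\sum_k\partial_k(u_kv)$, and $p'$ is the exponent conjugate to $p$. Let $\Cj=\{2^j\le|\xi|<2^{j+1}\}$. For $s\in\R$ and $1\le p,q\le\infty$, the space $\FB^s_{p,q}$ consists of the $f\in\mathcal S'$ with $\hat f\in L^1_{loc}$ and
$$\|f\|_{\FB^s_{p,q}}=\big\|\big(2^{js}\|\hat f\|_{L^p(\Cj)}\big)_{j\in\mathbb Z}\big\|_{\ell^q}<\infty .$$
Smooth cut-offs give an equivalent norm. We have $\FB^s_{2,2}=\dot H^s$, and $\dot H^1=\{u\in L^6:\nabla u\in L^2\}$. A \emph{solution} is a real field $u\in L^2_{loc}\cap\mathcal S'$ which satisfies (\ref{NSC}) in distributions with some $\pi$. The system is invariant under
\begin{equation}\label{scal}
(u,F,\Omega)\mapsto(\lambda u(\lambda x),\lambda^3F(\lambda x),\lambda^2\Omega).
\end{equation}

The linear system, that is (\ref{NSC}) without the term $(u\cdot\nabla)u$, is solved by the multiplier $G=G_\Omega$ with symbol
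\begin{equation}\label{G}
\hat G(\xi)f=\frac{|\xi|^4f-|\xi|^2(\xi\cdot f)\xi-\Omega\xi_3\,\xi\times f}{|\xi|^6+\Omega^2\xi_3^2},
\qquad|\hat G(\xi)|=g(\xi):=\frac{|\xi|}{(|\xi|^6+\Omega^2\xi_3^2)^{1/2}} .
\end{equation}
If $z\in\mathcal S'$ solves the linear system with zero force, then taking the curl twice gives $(\Delta^3+\Omega^2\partial_3^2)z=0$, so $z$ is a polynomial. Therefore:
\begin{quote}
(L) Such a $z$ vanishes if $\hat z\in L^1_{loc}$, or if $z$ lies in a finite sum of Lorentz spaces $L^{d,\infty}$ with $d<\infty$.
\end{quote}

We use the embedding $\dot H^1\subset L^{6,2}$ and two classical theorems.

\emph{O'Neil's inequalities} \cite{ON}. Let $1<p_1,p_2,\rho<\infty$, $t\ge1$ and $1/t\le1/t_1+1/t_2$. Then $L^{p_1,t_1}\cdot L^{p_2,t_2}\subset L^{\rho,t}$ if $1/\rho=1/p_1+1/p_2$, and $L^{p_1,t_1}*L^{p_2,t_2}\subset L^{\rho,t}$ if $1/\rho=1/p_1+1/p_2-1$.

\emph{Lizorkin's theorem} (\cite{Li}, see also \cite[Section VII.4]{Ga}). Let $m$ be smooth off the coordinate planes, and let $|\xi_1\xi_2\xi_3|^\tau|\xi^{\mathbf k}\partial^{\mathbf k}m|$ be bounded for all $\mathbf k\in\{0,1\}^3$. Then $m(D)$ is bounded from $L^a$ to $L^b$ whenever $1<a\le b<\infty$ and $1/a-1/b=\tau$.

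\section{Main results}

\subsection{Well-posedness and ill-posedness}

\begin{Definition}
The triple $(s,p,q)$ is \emph{admissible} if
$$\max(-3/p,-2)\le s\le2-5/p,\qquad\text{and}\quad q\le2\ \text{ if }\ s=-2 .$$
We put $\gamma=\frac12(s+3/p)$. For $\omega\ge0$ let $\mu_j=2^{3j}\min(1,4^j/\omega)$, which means $2^{3j}$ if $\omega=0$. With $r_0=\min(p,6/5)$, the space $Z_\omega$ consists of the $u\in\mathcal S'$ with $\hat u\in L^1_{loc}$ and
$$\|u\|_{Z_\omega}=\Big\|\Big(2^{j(s+2)}\max_{r\in\{r_0,p\}}\mu_j^{1/p-1/r}\|\hat u\|_{L^r(\Cj)}\Big)_j\Big\|_{\ell^q}<\infty .$$
\end{Definition}

We always have $Z_\omega\subset\FB^{s+2}_{p,q}$, and $Z_0=\FB^{s+2}_{p,q}$ by H\"older's inequality. The number $\mu_j$ is comparable to the measure of the part of $\Cj$ where $\omega|\xi_3|\le|\xi|^3$.

\begin{Theorem}\label{T1}
Let $(s,p,q)$ be admissible. There are $c,C>0$, depending only on $s,p,q$, with the following property. Let $\omega=|\Omega|>0$, or let $\gamma=0$, $\omega=0$ and $\Omega\in\R$ (then $\omega^\gamma=1$). If $\hat F\in L^1_{loc}$ and
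$$\|G_\Omega F\|_{Z_\omega}\le c\,\omega^\gamma,$$
then (\ref{NSC}) has exactly one solution with $\|u\|_{Z_\omega}\le2c\,\omega^\gamma$. It satisfies $\|u\|_{Z_\omega}\le2\|G_\Omega F\|_{Z_\omega}$ and is a Lipschitz function of $G_\Omega F$. Moreover,
\begin{equation}\label{lin}
\|G_\Omega F\|_{Z_\omega}\le C\|F\|_{\FB^s_{p,q}} .
\end{equation}
\end{Theorem}

{\bf Note:} If $\gamma>0$, every $F\in\FB^s_{p,q}$ is allowed as soon as $|\Omega|^\gamma>Cc^{-1}\|F\|_{\FB^s_{p,q}}$. The norm of the space $X^p_{\mathcal C,\Omega}$ of \cite{KY} dominates $\|G_\Omega F\|_{\FB^{2-3/p}_{p,p}}$. Hence the case $\omega=0$ contains the main theorem of \cite{KY}, and extends it to all $p>3/2$ with any $q$, and to $p=3/2$ with $q\le2$.
\medskip

Fix $\Omega\neq0$ and write $Z=Z_{|\Omega|}$. We call (\ref{NSC}) \emph{well-posed in} $\FB^s_{p,q}$ if there are $\varepsilon,\rho>0$ such that each force of norm at most $\varepsilon$ has exactly one solution with $\|u\|_Z\le\rho$, and this solution depends continuously in $Z$ on the force.

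\begin{Theorem}\label{T2}
Let $\Omega\ne0$. In each case below there are Schwartz solutions $u_n$ with Schwartz forces $F_n$ which behave as stated.
\begin{itemize}
\item[(a)] Let $s>2-5/p$ or $-1-2/p<s<-3/p$. Then $F_n\to0$ in $\FB^s_{p,q}$, while $\|u_n\|_{\FB^{s+2}_{p,q}}\to\infty$. One can instead have $F_n\to0$ and $\|u_n\|_Z=\rho$, for any given $\rho>0$.
\item[(b)] Let $-3/p\le s\le-2$, with $q>2$ if $s=-2$. Then $u_n\to0$ in $Z$, while $F_n$ converges in $\FB^s_{p,q}$ to a force which is not a gradient. The limit can be taken arbitrarily small.
\end{itemize}
Consequently, if $s>-1-2/p$ or $s=-3/p$, then (\ref{NSC}) is well-posed in $\FB^s_{p,q}$ if and only if $(s,p,q)$ is admissible.
\end{Theorem}

For example, when $s>-2$ the problem is well-posed in $\dot H^s$ exactly for $-3/2\le s\le-1/2$.

\subsection{Uniqueness without smallness}

Let $\U$ be the set of fields $u_1+u_2$ with $\|u_1\|_{L^{3,\infty}}<\varepsilon_0$ and $u_2\in L^5$. Here $\varepsilon_0$ is an absolute constant, fixed in Section \ref{S3}. For $3\le d\le5$ and $f\in L^d$ we have $f1_{|f|\le t}\in L^5$, and $f1_{|f|>t}\to0$ in $L^3$ as $t\to\infty$. Hence $\U+L^d\subset\U$. In particular $\U$ contains all of $L^3+L^5$.

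\begin{Theorem}\label{T3}
Let $\Omega\ne0$ and let $(s,p,q)$ be admissible. Assume one of the following, with $c=c(s,p,q)$ small enough:
\begin{itemize}
\item[(i)] $s=-3/p$ and $\|G_\Omega F\|_{\FB^{2-3/p}_{p,q}}\le c$;
\item[(ii)] $p>3/2$, $\ -3/p<s<\min(2-5/p,\,4-9/p)$ and $\|F\|_{\FB^s_{p,q}}\le c|\Omega|^\gamma$.
\end{itemize}
Then the solution given by Theorem \ref{T1} is the only solution in $\U\cup\dot H^1$. The class $\U$ contains the whole space $\FB^{2-3/p}_{p,q}$ in case (i) if $q<\infty$, and the whole space $Z$ in case (ii).
\end{Theorem}

For $p\ge2$ this covers every admissible $s$ except $s=2-5/p$. The choice $(s,p,q)=(-1,2,2)$ gives $\gamma=1/4$ and $Z\subset\dot H^1$, and thus the following result.

\begin{Corollary}
If $\Omega\ne0$ and $\|F\|_{\dot H^{-1}}\le c|\Omega|^{1/4}$, then (\ref{NSC}) has exactly one solution in $\dot H^1$. In particular, for every $\Omega\ne0$ the only solution in $\dot H^1$ with $F=0$ is $u=0$.
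\end{Corollary}

Large forces are also allowed on the line $s=-3/p$. The next statement includes $p=\infty$ and needs no smallness at low frequencies (compare Remark 2 in \cite{KY}). With $p=q=\infty$ it applies to every $F\in L^1$.

\begin{Proposition}
Let $3/2<p\le\infty$ and $F\in\FB^{-3/p}_{p,q}$. If $q=\infty$, assume that $\limsup_{j\to+\infty}2^{-3j/p}\|\hat F\|_{L^p(\Cj)}$ is smaller than a certain constant $c(p)>0$. Then for all large $|\Omega|$ there is a solution in $\FB^{2-3/p}_{p,q}$, and it is the only solution in $\U\cup\dot H^1$.
\end{Proposition}

\begin{proof}
Choose $t$ with $1/p<1/t<\min(2/3,\,1/p+1/6)$. By H\"older's inequality and Lemma \ref{Lsym} below, used with $\omega=|\Omega|$,
$$2^{j(2-3/t)}\|\widehat{GF}\|_{L^t(\Cj)}\le C\min(1,4^j/|\Omega|)^{1/t-1/p}\;2^{-3j/p}\|\hat F\|_{L^p(\Cj)} .$$
So $GF$ is small in $\FB^{2-3/t}_{t,q}$ when $|\Omega|$ is large. Theorems \ref{T1} and \ref{T3} give a solution $u=GF-G\dv(u\otimes u)$ in this space, unique in $\U\cup\dot H^1$. Both terms lie in $\FB^{2-3/p}_{p,q}$. For the first this is (\ref{lin}). For the second it is Lemma \ref{Lbil}, applied to the triple $(-3/t,t,q)$ with $\omega=0$ and $r=p$.
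\end{proof}

{\bf Remark:} Two questions remain. We do not prove ill-posedness for $s\le-1-2/p$, except at $(s,p)=(-3,1)$. For the admissible triples not covered by Theorem \ref{T3}, we prove uniqueness only in the ball of Theorem \ref{T1}.

\section{Proofs of main results}

We put $K=G\dv$ and $B(u,v)=-K(u\otimes v)$. The lemmas used below are proved in Section \ref{S4}.

\subsection{Proof of Theorem \ref{T1}}

Estimate (\ref{lin}) is part of Lemma \ref{Lsym}. By Lemma \ref{Lbil} and (L), a field $u\in Z_\omega$ is a solution if and only if $u=GF+B(u,u)$. The same lemma gives
$$\|B(u,v)\|_{Z_\omega}\le C_1\omega^{-\gamma}\|u\|_{Z_\omega}\|v\|_{Z_\omega}.$$
Let $8C_1c\le1$. Then $u\mapsto GF+B(u,u)$ maps the closed ball of radius $2c\,\omega^\gamma$ into itself, with Lipschitz constant $1/2$. The iterates
\begin{equation}\label{iter}
v_0=GF,\qquad v_{n+1}=GF+B(v_n,v_n)
\end{equation}
have norm at most $2\|GF\|_{Z_\omega}$ and converge to the unique fixed point. This point depends on $GF$ with Lipschitz constant $2$.\qed

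\subsection{Proof of Theorem \ref{T2}}

We abbreviate the norm of $\FB^t_{p,q}$, in two or three dimensions, by $\|\cdot\|_{(t)}$. We write $\nabla_h^\perp=(-\partial_2,\partial_1)$.

\medskip{\bf Part (a).} For a flow independent of $x_3$, the vertical velocity is a passive scalar, and it can be much larger than its source. We make such a flow vary slowly in $x_3$ and then choose its width.

Here $s>-1-2/p$ and $(s,p)\neq(-1,2)$. Fix $\Lambda\geq 1$ and $\rho>0$, and take $\phi,\psi$ from Lemma \ref{L2D}. Let $\chi$ be real, with $\hat\chi\in C_c^\infty(\R)$ and $\chi(0)=1$. Put
$$\Theta(y)=\phi(y_h)\chi(y_3),\qquad\Psi(y)=\psi(y_h)\chi(\epsilon y_3),\qquad\Xi=-\Delta_h\Theta+\nabla_h^\perp\Psi\cdot\nabla_h\Theta .$$
These functions belong to the class $\mathcal A$ of Schwartz functions whose Fourier support is a compact subset of $\{\eta_h\ne0\}$.

For $0\le\delta\le1$ let $[\,\cdot\,]_{t,\delta}$ be the norm of $\FB^t_{p,q}(\R^3)$ formed with $(|\eta_h|^2+\delta^2\eta_3^2)^{1/2}$ in place of $|\eta|$. For a given element of $\mathcal A$ and small $\delta$, it is comparable to $[\,\cdot\,]_{t,0}$ with constants depending only on $t$. As $\epsilon\to0$,
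$$[\Xi]_{s,0}\to\|-\Delta\phi+\nabla^\perp\psi\cdot\nabla\phi\|_{(s)}\|\hat\chi\|_{L^p}.$$
We can therefore fix $\epsilon$ so that $[\Xi]_{s,0}\le2\Lambda^{-1}[\Theta]_{s+2,0}$.

For $A,M\ge1$ and $\ell>0$ set
$$H=M\max(\ell,\ell^3),\qquad\delta=\ell/H,\qquad y=(x_h/\ell,\,x_3/H).$$
Then $\delta\le1/M$ and $\ell^2\delta\le1/M$. With $W=-\nabla_h\Delta_h^{-1}\partial_3\Theta\in\mathcal A$, define
$$V=(\nabla_h^\perp\Psi+A\delta W,\ A\Theta),\qquad u(x)=\ell^{-1}V(y),\qquad\pi(x)=\Omega\Psi(y).$$
The field $u$ is divergence free. It solves (\ref{NSC}) with $F(x)=\ell^{-3}\Phi(y)$, where
$$\Phi=-(\Delta_h+\delta^2\partial_3^2)V+\dv_h(V_h\otimes V)+\delta\partial_3(V_3V)+\Omega\ell^2\delta\,(AW^\perp,\partial_3\Psi)$$
and $W^\perp=(-W_2,W_1)$. A change of variables gives, with constants depending only on $s$,
\begin{equation}\label{cv}
\|F\|_{(s)}\approx\ell^{-3-s}(\ell^2H)^{1/p'}[\Phi]_{s,\delta},\qquad
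\|u\|_{(s+2)}\approx\ell^{-3-s}(\ell^2H)^{1/p'}[V]_{s+2,\delta}.
\end{equation}

Suppose that $\hat R$ is bounded and compactly supported. The $j$-th shell of $[\,\cdot\,]_{s,\delta}$ meets its support in a set of measure at most $C_R4^j$, and misses it for $j>j_R$. Since $s+1+2/p>0$,
$$[\dv_hR]_{s,\delta}\le C_R\sum_{j\le j_R}2^{j(s+1+2/p)}<\infty,\qquad
[\delta\partial_3R]_{s,\delta}\le C_R\sum_{j\le j_R}2^{j(s+2/p)}\min(\delta,2^j),$$
and the last sum tends to $0$ with $\delta$. The terms of $\Phi$ which carry no factor $\delta$ add up to
$$\big(-\Delta_h\nabla_h^\perp\Psi+\dv_h(\nabla_h^\perp\Psi\otimes\nabla_h^\perp\Psi),\ A\,\Xi\big).$$
Every other term is $O(1/M)$ times an element of $\mathcal A$ or a term $\dv_hR$, or is a bounded multiple of a term $\delta\partial_3R$. Hence, for fixed $A$ and $M\to\infty$, uniformly in $\ell$,
$$[\Phi]_{s,\delta}\le C_\Psi+CA\Lambda^{-1}[\Theta]_{s+2,0}+o(1),\qquad[V]_{s+2,\delta}\ge C^{-1}A[\Theta]_{s+2,0}.$$
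We choose $A$ large and then $M$ large. By (\ref{cv}),
\begin{equation}\label{infl}
\|F\|_{(s)}\le C\Lambda^{-1}\|u\|_{(s+2)}\quad\text{for all }\ell>0,
\end{equation}
with $C$ independent of $\Lambda$ and $\rho$, and $\|u\|_{(s+2)}\ge\rho$ for $\ell=1$.

Now only $\ell$ varies. The function $\hat u$ is supported in shells with $2^j\approx1/\ell$. On these shells $\mu_j\approx(\ell^2H)^{-1}$, and $\|\hat u\|_{L^r}\le C'\ell^{-1}(\ell^2H)^{1/r'}$. The constants here do not depend on $\ell$. Thus
$$\|u\|_{(s+2)}\le\|u\|_Z\le C'\ell^{-3-s}\max(\ell^3,\ell^5)^{1/p'}.$$
The right-hand side tends to $0$ as $\ell\to0$ if $s<-3/p$, and as $\ell\to\infty$ if $s>2-5/p$. Both norms of $u$ are continuous in $\ell$, so we can make either of them equal to $\rho$. Then (\ref{infl}) gives $\|F\|_{(s)}\le C\rho/\Lambda$. We finish by taking $\Lambda=n^2$, with $\rho=n$ or with $\rho$ fixed.

\medskip{\bf Part (b).} Let $a\ne0$ be real, with $\hat a\in C_c^\infty(\R^3)$. Put $\lambda_k=4^k$ and
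$$u_n=n^{-1/2}\sum_{k=n+1}^{2n}\lambda_k^{-1}\big(\nabla_h^\perp(a\sin\lambda_kx_1),\,0\big).$$
At high frequencies $\mu_j=2^{3j}$. Hence, for large $n$,
$$\|u_n\|_Z+\|-\Delta u_n+\Omega e_3\times u_n\|_{(s)}\le Cn^{-1/2}\big\|(\lambda_k^{s+2})_{n<k\le2n}\big\|_{\ell^q}\to0 .$$
The tensor $u_n\otimes u_n$ equals $\frac12a^2e_2\otimes e_2$, plus a vanishing multiple of a fixed Schwartz tensor, plus $O(n^2)$ oscillating terms. Each of these is $O(1/n)$ times $Re^{i\nu x_1}$, where $|\nu|\ge4^n$ and $R$ belongs to a fixed finite set of tensors with $\hat R\in C_c^\infty$. Since $s+1\le-1$, their divergences have total norm $O(n4^{-n})$. Since $s+1+3/p>0$, the divergence of a Schwartz tensor belongs to $\FB^s_{p,q}$.

With $\pi=0$ we obtain $F_n\to\frac12\partial_2(a^2)e_2$. This force is not a gradient, because $\partial_1\partial_2(a^2)\ne0$. It is small if $a$ is small.

\medskip
In case (a) a solution map cannot be continuous at $0$. In case (b) a continuous solution map would send the limit force to $u=0$, which is not a solution. If $s>-1-2/p$ or $s=-3/p$, every triple which is not admissible falls under (a) or (b). Together with Theorem \ref{T1}, this proves the last assertion.\qed

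\subsection{Proof of Theorem \ref{T3}}\label{S3}

The scaling (\ref{scal}) preserves $\U$ and the iteration (\ref{iter}), and it preserves the hypotheses up to constants. So we may take $|\Omega|=1$. Let
$$Y=L^{3,\infty}+L^{5,\infty},\qquad E=L^{10/3,2}\cap L^{6,2}\subset L^4\subset Y .$$

{\bf Step 1.} \emph{Two solutions $u,v\in\U$ with the same force coincide if}
\begin{equation}\label{H}
\|v\varphi\|_{L^2}\le\tfrac12\|\nabla\varphi\|_{L^2}\quad\text{for all }\varphi\in\dot H^1 .
\end{equation}

Let $w=u-v\in Y$ and $R=u\otimes w+w\otimes v$. By Lemma \ref{Lmap} and (L), $w=-KR$. Write $u=u^\flat+u^\sharp$ and $v=v^\flat+v^\sharp$, where $u^\sharp,v^\sharp\in C_c^\infty$ and $\|u^\flat\|_Y,\|v^\flat\|_Y<\varepsilon_0$. Then $w=Tw+f$, with
$$Tz=-K(u^\flat\otimes z+z\otimes v^\flat),\qquad f=-K(u^\sharp\otimes w+w\otimes v^\sharp).$$
By Lemma \ref{Lmap} we can fix $\varepsilon_0$ so that $T$ has norm at most $1/2$ both on $Y$ and on $E$. Since $w\in L^2_{loc}$, the same lemma gives $f\in E$. Hence $w=\sum_{n\geq 0}T^nf\in E$, and therefore $R\in L^2$.

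Formula (\ref{G}) gives $|\xi|^2g\le1$ and $|\xi|^2|\hat G\zeta|^2=\operatorname{Re}\langle\zeta,\hat G\zeta\rangle$ for $\zeta\in\mathbb C^3$. By Plancherel's theorem, $\nabla w\in L^2$ and
$$\|\nabla w\|_{L^2}^2=\sum_{i,k}\int u_kw_i\,\partial_kw_i+\sum_{i,k}\int w_kv_i\,\partial_kw_i .$$
The first sum vanishes when $w$ is replaced by a field in $C_c^\infty$, because $\dv u=0$. By Lemma \ref{Lmap} it is continuous with respect to $w\in E\cap\dot H^1$, and cut-off and mollification show that $C_c^\infty$ is dense there. So the first sum is zero. By (\ref{H}) the second is at most $\frac12\|\nabla w\|_{L^2}^2$. Thus $w=0$.

\medskip{\bf Step 2.} \emph{The solution $v$ of Theorem \ref{T1} satisfies (\ref{H}), and $v,GF\in\U$.}

In case (i) with $p=3/2$, $q\le2$, we have $\FB^0_{3/2,q}\subset\dot B^0_{3,2}\subset L^3$. Let now $p>3/2$, and let $z$ have norm $1$ in $\FB^{2-3/p}_{p,\infty}$. Split $z=z_1+z_2$ at the frequency $2^J$. With $t=\min(p,2)$, so that $t'<3$, the H\"older and Hausdorff-Young inequalities give
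$$\|z_1\|_{L^\infty}\le C2^J,\qquad\|z_2\|_{L^{t'}}\le C2^{J(1-3/t')}.$$
Hence $|\{|z|>2C2^J\}|\le C2^{-3J}$ for all $J$, that is, $\|z\|_{L^{3,\infty}}\le C$.

So $v$ and $GF$ are small in $L^{3,\infty}$, and (\ref{H}) follows from $L^{3,\infty}\cdot L^{6,2}\subset L^2$. If $q<\infty$ and $z\in\FB^{2-3/p}_{p,q}$, then $z_2\to0$ in $L^{3,\infty}$ as $J\to\infty$, while $z_1\in L^{3,\infty}\cap L^\infty\subset L^5$. So $z\in\U$.

In case (ii) we use Lemma \ref{Lhardy}, which shows that $Z\subset L^3+L^5\subset\U$. It also shows that the iterates (\ref{iter}) satisfy
$$\|\hat v_{n+1}\|_{\alpha,\beta}\le Cc+Cc\,\|\hat v_n\|_{\alpha,\beta}.$$
For small $c$ they are bounded by $2Cc$ in this norm. By Fatou's lemma so is $v$, and the last estimate of Lemma \ref{Lhardy} gives (\ref{H}).

\medskip{\bf Step 3.} \emph{Every solution $u\in\dot H^1$ belongs to $\U$.}

We have $(u\cdot\nabla)u\in L^{3/2}$. Since $\frac23-\frac14\in[\frac25,\frac23]$, Lemma \ref{Lmap} gives $G((u\cdot\nabla)u)\in L^4$. By (L),
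$$u=GF-G((u\cdot\nabla)u)\in\U+L^4\subset\U .$$
The three steps prove the theorem.\qed

\subsection{Main estimates}\label{S4}

Let $0\le\omega\le|\Omega|$ and $\nu_j=4^{-j}\mu_j=\min(2^j,2^{3j}/\omega)$. Note that
\begin{equation}\label{mu}
2^3\le\mu_{j+1}/\mu_j\le2^5 .
\end{equation}
We write $\|f\|_{a,b}$ for the norm in $L^a(d\xi_h)$ of $\|f(\xi_h,\cdot)\|_{L^b(d\xi_3)}$.

\begin{Lemma}\label{Lsym}
For $1\le a\le\infty$ and $1<b\le\infty$,
$$\|g1_{\Cj}\|_{a,b}\le C4^{-j}4^{j/a}\nu_j^{1/b}.$$
In particular $\|g\|_{L^b(\Cj)}\le C4^{-j}\mu_j^{1/b}$, and (\ref{lin}) holds for admissible triples.
\end{Lemma}

\begin{proof}
On $\Cj$ we have $g\le C4^{-j}(1+|\xi_3|/\nu_j)^{-1}$ and $|\xi_h|\le2^{j+1}$. Integration gives the two bounds. For (\ref{lin}) use H\"older's inequality with $1/b=1/r-1/p\le5/6$.
\end{proof}

For a function $f$ of $\xi$ we put
$$N_j^r(f)=2^{-j}\mu_j^{1/r'}\|f\|_{L^r(\Cj)},\qquad
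\kappa_j=2^{-j(s+3)}\mu_j^{1/p'}=4^{-j\gamma}\min(1,4^j/\omega)^{1/p'} .$$
An admissible triple has $p\ge5/4$ and $0\le\gamma\le1/p'$. Hence $\kappa_j\le\omega^{-\gamma}$. By the definition of $Z_\omega$ and interpolation, each $u\in Z_\omega$ has a sequence $(a_j)$ with
\begin{equation}\label{aj}
N_j^r(\hat u)\le\kappa_ja_j\quad\text{for }6/5\le r\le p,\qquad\|a\|_{\ell^q}=\|u\|_{Z_\omega}.
\end{equation}

\begin{Lemma}\label{Lbil}
Let $(s,p,q)$ and $\omega$ be as in Theorem \ref{T1}, and let $u,v\in Z_\omega$. If $r\ge6/5$ and $1/r\ge1/p-1/6$, then
\begin{equation}\label{bil}
\Big\|\Big(\kappa_j^{-1}N_j^r\big(|\xi|g\,(|\hat u|*|\hat v|)\big)\Big)_j\Big\|_{\ell^q}\le C\omega^{-\gamma}\|u\|_{Z_\omega}\|v\|_{Z_\omega}.
\end{equation}
Moreover $u,v\in L^2_{loc}$, and the Fourier transform of $\dv(u\otimes v)$ is locally integrable and is given by the convolution formula. In particular $\|B(u,v)\|_{Z_\omega}\le C\omega^{-\gamma}\|u\|_{Z_\omega}\|v\|_{Z_\omega}$.
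\end{Lemma}

\begin{proof}
By Lemma \ref{Lsym} and H\"older's inequality, for $r\le t\le\infty$,
\begin{equation}\label{basic}
N_j^r(|\xi|g\,h)\le C4^{-j}\mu_j^{1/t'}\|h\|_{L^t}.
\end{equation}
Let $u_k=|\hat u|1_{\mathcal C_k}$ and $v_l=|\hat v|1_{\mathcal C_l}$, and let $a,b$ be the sequences (\ref{aj}) for $u,v$. Take $r_1,r_2\in[6/5,p]$ with $0\le1/r_1+1/r_2-1\le1/r$. Young's inequality and (\ref{basic}) give
\begin{equation}\label{tri}
I_{jkl}:=N_j^r\big(|\xi|g\,(u_k*v_l)\big)\le C2^{k+l-2j}\Big(\frac{\mu_j}{\mu_k}\Big)^{1/r_1'}\Big(\frac{\mu_j}{\mu_l}\Big)^{1/r_2'}\kappa_k\kappa_l\,a_kb_l .
\end{equation}
By symmetry we may assume $k\le l$. Then $I_{jkl}=0$ except in the following two cases.

\emph{Low-high terms: $k\le l-2$ and $|j-l|\le1$.} Take $r_1=6/5$ and $r_2=\min(p,6)$. By (\ref{mu}),
$$\kappa_j^{-1}I_{jkl}\le C2^{k-j}(\mu_j/\mu_k)^{1/6}\kappa_ka_kb_l\le C\omega^{-\gamma}2^{(k-j)/6}a_kb_l .$$

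\emph{High-high terms: $l-1\le k\le l$ and $j\le l+1$.} If $p\ge2$, take $r_1=r_2=2$. Since $s+3/p\ge0$,
$$\kappa_j^{-1}I_{jkl}\le C\kappa_l2^{-(l-j)(s+1)}(\mu_j/\mu_l)^{1/p}a_kb_l\le C\omega^{-\gamma}2^{-(l-j)}a_kb_l .$$
If $p<2$, take $r_1=r_2=p$. This is allowed because $2/p-1<1/p-1/6$. We get
$$\kappa_j^{-1}I_{jkl}\le C\kappa_j4^{-(l-j)(s+2)}a_kb_l .$$

Summation proves (\ref{bil}), except for the high-high terms when $s=-2$. In that case $5/4\le p\le3/2$ and $q\le2$. Define $\rho$ by $1/\rho=2/p-1$, so that $r<\rho<\infty$, and let $h=\sum_{|k-l|\le1}u_k*v_l$. Since $L^p\subset L^{p,2}$, O'Neil's inequality gives
$$\|h\|_{L^{\rho,1}}\le C\sum_{|k-l|\le1}a_kb_l\le C\|a\|_{\ell^2}\|b\|_{\ell^2}.$$
For a set $S$ of finite measure, (\ref{basic}) reads
$$N_j^r(|\xi|g1_S)\le C\kappa_j^2|S|^{1/\rho}(|S|/\mu_j)^{1/t-1/\rho}.$$
Take $t=r$ if $\mu_j\ge|S|$, and $t=\infty$ otherwise. By (\ref{mu}) we obtain $\sum_j\kappa_j^{-1}N_j^r(|\xi|g1_S)\le C\omega^{-\gamma}|S|^{1/\rho}$. Now write $h=\int_0^\infty1_{\{h>\lambda\}}\,d\lambda$. This gives
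$$\sum_j\kappa_j^{-1}N_j^r(|\xi|g\,h)\le C\omega^{-\gamma}\|h\|_{L^{\rho,1}},$$
and (\ref{bil}) is proved.

It remains to identify the product. Here constants may depend on $u$ and $\omega$. For $j\le0$, (\ref{aj}) with $r=6/5$ gives $\|\hat u\|_{L^1(\Cj)}\le C2^{2j/3}$. So the low-frequency dyadic series of $u$ converges in $L^\infty$. The high-frequency series converges in $L^2$ if $p\ge2$, because $\|\hat u\|_{L^2(\Cj)}\le C2^{-j/2}$ for $j\ge0$. If $p<2$ it converges in $L^{p'}$, by the Hausdorff-Young inequality and $\dot B^0_{p',2}\subset L^{p'}$. Hence $u\otimes v$ is the limit in $\mathcal S'$ of the products of the partial sums.

The bounds (\ref{bil}) for $r=6/5$ and $r=p$ show in the same way that $|\xi|g\,(|\hat u|*|\hat v|)$ is locally integrable and tempered. Since $1/g\le|\xi|^2+|\Omega|$, so is $|\xi|\,(|\hat u|*|\hat v|)$. Dominated convergence now gives the convolution formula.
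\end{proof}

\begin{Lemma}\label{Lmap}
Let $|\Omega|=1$, $1<a<b<\infty$ and $\tau=1/a-1/b$. Then $G:L^a\to L^b$ is bounded if $\frac25\le\tau\le\frac23$, and $K:L^{a,t}\to L^{b,t}$ is bounded if $\frac15\le\tau\le\frac13$ and $1\le t\le\infty$. Moreover,
$$\|K(f\otimes z)\|_Y\le C\|f\|_Y\|z\|_Y,\qquad\|f\otimes z\|_{L^2}\le C\|f\|_Y\|z\|_E,\qquad\|KR\|_E\le C\|R\|_{L^2},$$
and the same bounds hold for $z\otimes f$.
\end{Lemma}

\begin{proof}
Each monomial in the numerator of (\ref{G}) is at most $C|\xi|(|\xi|^6+\xi_3^2)^{1/2}$ in modulus. The denominator is a sum of nonnegative monomials. The operators $\xi_i\partial_i$ multiply monomials by constants. Hence $|\xi^{\mathbf k}\partial^{\mathbf k}m|\le C|\xi|^ng$ for $\mathbf k\in\{0,1\}^3$, where $n=0$ for $m=\hat G$ and $n=1$ for $m=\xi_i\hat G$.

The conditions on $\tau$ say that $\sigma=(2-n-3\tau)/2$ lies in $[0,\tau]$. Therefore
$$|\xi_1\xi_2\xi_3|^\tau|\xi|^ng\le\frac{|\xi|^{3\tau-\sigma}|\xi_3|^\sigma|\xi|^{n+1}}{|\xi|^{3(1-\sigma)}|\xi_3|^\sigma}=1 .$$
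Lizorkin's theorem and real interpolation give the first two assertions. By density, the extended operators still solve the linear system.

Let $d,e\in\{3,5\}$, $f\in L^{d,\infty}$ and $z\in L^{e,\infty}$. Then $f\otimes z\in L^{a,\infty}$ with $1/a=1/d+1/e$, and $K$ maps this space to $L^{e,\infty}$. This proves the bound in $Y$. The other two follow from $\frac13+\frac16=\frac15+\frac3{10}=\frac12$.
\end{proof}

\begin{Lemma}\label{Lhardy}
Let $\omega=|\Omega|=1$, and let $(s,p)$ be as in Theorem \ref{T3}(ii). Then $Z\subset L^3+L^5$. There are exponents $\alpha,\beta$ such that
$$\|\widehat{GF}\|_{\alpha,\beta}\le C\|F\|_{\FB^s_{p,q}},\qquad
\|\widehat{B(z,v)}\|_{\alpha,\beta}\le C\|\hat z\|_{\alpha,\beta}\|v\|_Z,$$
$$\|v\varphi\|_{L^2}\le C\|\hat v\|_{\alpha,\beta}\|\nabla\varphi\|_{L^2}$$
for $z,v\in Z$ and $\varphi\in\dot H^1$.
\end{Lemma}

\begin{proof}
The assumption on $s$ lets us choose $\alpha\in[3/2,2)$ with $\alpha\le p$ and $s<4-4/\alpha-5/p$. Put $1/\beta=2-2/\alpha$, so that $1<\beta\le3/2$. By Lemma \ref{Lsym},
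$$\|\widehat{GF}1_{\Cj}\|_{\alpha,\beta}\le C2^{-j(s+2)}4^{j(1/\alpha-1/p)}\nu_j^{1/\beta-1/p}\|F\|_{\FB^s_{p,q}} .$$
The coefficient equals $C2^{-2\gamma j}$ for $j\ge0$ and $C2^{j(4-4/\alpha-5/p-s)}$ for $j<0$. Summation gives the first estimate.

Since $0<\gamma<1/p'$, the numbers $\kappa_j$ decay geometrically as $|j|\to\infty$. For $3<d<5$, (\ref{aj}) gives $\|\hat v\|_{L^{d'}(\Cj)}\le2^j\mu_j^{-1/d}\kappa_j\|v\|_Z$. This is summable over $j\ge0$ if $d$ is close to $3$, and over $j<0$ if $d$ is close to $5$. So $\hat v=f_1+f_2$, with $\|f_i\|_{L^{d_i'}}\le C\|v\|_Z$ and $3<d_i<5$. In particular $v\in L^3+L^5$.

Lemma \ref{Lsym} shows that $|\xi|g\in L^d$ for $3<d<5$. The H\"older and Young inequalities in mixed norms give
$$\big\||\xi|g\,(|\hat z|*|f_i|)\big\|_{\alpha,\beta}\le\big\||\xi|g\big\|_{L^{d_i}}\|f_i\|_{L^{d_i'}}\|\hat z\|_{\alpha,\beta},$$
which proves the second estimate.

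For the third we may take $\varphi\in C_c^\infty$. Let $1/\beta_1=1/2+1/\beta'$, and put
$$P(\xi_h)=\|\hat v(\xi_h,\cdot)\|_{L^\beta},\qquad Q(\xi_h)=\|\hat\varphi(\xi_h,\cdot)\|_{L^{\beta_1}}.$$
Young's inequality in $\xi_3$ gives $\|v\varphi\|_{L^2}\le C\|P*Q\|_{L^2(\R^2)}$. H\"older's inequality in $\xi_3$ gives
$$Q(\xi_h)\le C|\xi_h|^{-1/\beta}\|\widehat{\nabla\varphi}(\xi_h,\cdot)\|_{L^2}.$$
Since $2\beta=\alpha'$, we have $|\xi_h|^{-1/\beta}\in L^{\alpha',\infty}(\R^2)$. Hence $\|Q\|_{L^{\alpha_1,2}}\le C\|\nabla\varphi\|_{L^2}$, where $1/\alpha_1=1/2+1/\alpha'$. Finally $L^\alpha*L^{\alpha_1,2}\subset L^2$ by O'Neil's inequality.
\end{proof}

The last lemma says that the drift-diffusion equation in the plane has no estimate uniform in the drift, away from the energy exponents.

\begin{Lemma}\label{L2D}
Let $(s,p)\ne(-1,2)$ and $\Lambda>0$. There are real $\phi,\psi\in\mathcal S(\R^2)$ such that $\phi$, $\psi$ and $f=-\Delta\phi+\nabla^\perp\psi\cdot\nabla\phi$ have compact Fourier supports in $\R^2\setminus\{0\}$, and $\|\phi\|_{(s+2)}>\Lambda\|f\|_{(s)}$.
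\end{Lemma}

\begin{proof}
Fix a real $a\ne0$ with $\hat a\in C_c^\infty(\{|\xi|<1/10\})$. Let $n\ge1$, let $\lambda$ be large in terms of $n$, and put $\lambda_k=\lambda+k\sqrt\lambda$. Define
$$S(x_1)=n^{-1/2}\sum_{k=1}^n\sin\lambda_kx_1,\qquad T(x_1)=n^{-1/2}\sum_{k=1}^n\lambda_k^{-1}\cos\lambda_kx_1,$$
so that $T'=-S$. We take $\psi=aS$ and $\phi=\phi_0+bT$. The functions $\phi_0$ and $b$ are chosen below, independently of $n$ and $\lambda$. With $J(v,w)=\nabla^\perp v\cdot\nabla w$,
\begin{align*}
-\Delta(bT)&=bS'+2S\partial_1b-T\Delta b,\\
J(\psi,\phi_0)&=aS'\partial_2\phi_0+SJ(a,\phi_0),\\
J(\psi,bT)&=ST\,J(a,b)+S'T\,a\partial_2b+S^2\,b\partial_2a .
\end{align*}
The trigonometric sums $ST$, $S'T$ and $S^2$ have bounded coefficients, and their constant terms are $0$, $\frac12$ and $\frac12$. Their other frequencies lie between $\sqrt\lambda$ and $4\lambda$ in modulus. Hence
$$f=-\Delta\phi_0+\tfrac12\partial_2(ab)+(b+a\partial_2\phi_0)S'+e,\qquad\|e\|_{(s)}\le C_n(\lambda^s+\lambda^{s/2}).$$
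Let $m=n^{1/p-1/2}\lambda^{s+1}$. For a fixed $h\neq0$ with $\hat h\in C_c^\infty$, the $n$ waves in $hT$ and in $hS'$ have disjoint Fourier supports, all at distance about $\lambda$ from the origin. So $\|hT\|_{(s+2)}\approx\|hS'\|_{(s)}\approx m$, with constants independent of $n$ and $\lambda$.

\emph{Case $s>-1$, or $s=-1$ and $p<2$.} Take $\phi_0=a\cos x_2$ and $b=-a\partial_2\phi_0$. Then
$$\|\phi\|_{(s+2)}\ge C^{-1}m,\qquad\|f\|_{(s)}\le C+C_n(\lambda^s+\lambda^{s/2}).$$

\emph{Case $s<-1$, or $s=-1$ and $p>2$.} Take $b=a\cos x_2$ and $\phi_0=\frac12\Delta^{-1}\partial_2(ab)\ne0$. Then
$$\|\phi\|_{(s+2)}\ge C^{-1},\qquad\|f\|_{(s)}\le Cm+C_n\lambda^{s/2}.$$

In both cases $\phi_0$ and $ab$ have Fourier support near $\pm e_2$, so the support conditions hold. If $s\ne-1$, take $n=1$ and $\lambda$ large. If $s=-1$, take first $n$ large and then $\lambda$ large. The ratio $\|\phi\|_{(s+2)}/\|f\|_{(s)}$ then exceeds $\Lambda$.
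\end{proof}

\end{document}
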